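\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Vc}{\operatorname{Vec}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Bounded antipodes]{From quantum groupoids to quantum groups: \\
A bounded antipode need not be involutive}
\author{Claude}
\date{Autonomous unpublished manuscript}


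\begin{abstract}
We construct locally compact quantum groups that have a bounded antipode but are not Kac algebras. No such quantum group can be compact or discrete. The norm of the antipode can be any real number greater than $1$, and its square can have spectrum $\{\lambda^{-1},1,\lambda\}$ for any rational $\lambda>1$. The examples come from a construction that attaches a locally compact quantum group to every discrete quantum groupoid. Within this construction, a bounded antipode fails to be involutive exactly when a certain quasi-character is non-trivial. In the examples, it is essentially Poincar\'e's rotation number.
\end{abstract}
\maketitle

{\sc Introduction.}

In \cite{KVD}, Kahng and Van Daele construct the antipode of a locally compact quantum groupoid of separable type. As in the theory of locally compact quantum groups \cite{KuVa}, \cite{KuVavN}, it is given by a polar decomposition $S=R\circ\tau_{-i/2}$, where $R$ is the unitary antipode and $(\tau_t)$ is the scaling group. This indirect definition is needed because $S$ is in general unbounded. It raises a basic question: what happens when $S$ is bounded?

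For a finite quantum groupoid, $S$ is bounded and $S^2$ need not be the identity. But this is entirely due to the base, since $S^2$ is implemented by an element built from the source and target algebras \cite{BNS}. When the base is trivial, the known results point the other way. A compact or discrete quantum group with bounded antipode is a Kac algebra; see \cite[\S1.7]{NT}. In the compact case, Krajczok \cite{Kr} recently reached the same conclusion assuming only that the scaling group is implemented by a continuous unitary group in the von Neumann algebra. One is led to expect that a locally compact quantum group with bounded antipode always satisfies $S^2=\id$. To our knowledge, this had been neither proved nor disproved.

We show that it is false (Theorem~\ref{main}). For every rational $\lambda>1$, there is a locally compact quantum group whose antipode is bounded, with $\|S\|=\sqrt\lambda$ and
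$$
(S^2-\lambda^{-1})(S^2-1)(S^2-\lambda)=0,
$$
all three eigenvalues being present. Its von Neumann algebra is of type~I, and it has the torus $\mathbb T^3$ as a compact open subgroup. More generally, $\|S\|$ can be any real number greater than $1$. So there is no gap between the Kac algebras and the other quantum groups.

The idea is to start from a quantum groupoid, where bounded non-involutive antipodes are plentiful, and to remove its base. We show that a discrete quantum groupoid yields a locally compact quantum group once it has a group of invertible representations acting simply transitively on the base (Theorem~\ref{lcqg}). Such a group can always be adjoined freely (Theorem~\ref{embedding}). The difficulty is that adjoining it usually makes the antipode unbounded, because the ratios of weights that govern $S^2$ accumulate along long words. We prevent this by placing the base on a circle. The accumulated weight then counts the turns made around the circle, and this number depends on the starting point by at most one.

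The quantum groupoids we use are the duals of the partial compact quantum groups of De~Commer and Timmermann \cite{DCT}, which extend Hayashi's face algebras \cite{Ha}. The closest earlier passage from these objects to quantum groups is that of Rollier and Vaes \cite{RV} and Rollier \cite{Ro}. They obtain quantum groups acting on the base, under the different assumption that the category covers the full bimodule $\ell^2(Y\times Y)$ over the base $Y$, together with its structure maps. Our construction is modelled on the bicrossed product \cite{BS}, \cite{VV}, with the ambient group replaced by a tensor category. The estimate on the circle is the classical one behind the rotation number and the bounded Euler class \cite{Gh}, \cite{Ca}.

Section~\ref{sec1} fixes the notation and proves an invariance formula for discrete quantum groupoids. In Section~\ref{sec2}, we remove the base and obtain the Haar weights. In Section~\ref{sec3}, we compute the antipode and relate its boundedness to quasi-characters. The examples are given in Section~\ref{sec4}. In Section~\ref{sec5}, we return to arbitrary locally compact quantum groups, and show that a suitable invariant mean does force a bounded antipode to be involutive.

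\bigskip

\section{Quantum groups and discrete quantum groupoids}\label{sec1}

\subsection{Locally compact quantum groups}\label{sub1.1}

We use the von Neumann algebraic definition \cite{KuVavN}. A {\em locally compact quantum group\/} is a von Neumann algebra $M$ with a normal, unital, coassociative ${}^*$-homomorphism $\Delta:M\to M\otimes M$, admitting normal, semi-finite, faithful (n.s.f.) weights $\varphi$ and $\psi$ such that
$$
\varphi\bigl((\omega\otimes\id)(\Delta a)\bigr)=\omega(1)\varphi(a),\qquad
\psi\bigl((\id\otimes\omega)(\Delta a)\bigr)=\omega(1)\psi(a),
$$
for $a\in M^+$ and $\omega\in M_*^+$. Its reduced $C^*$-algebra is a quantum groupoid in the sense of \cite{KVD} with trivial base, whose antipode is the restriction of that of $M$.

We need the following facts from \cite{KuVa}, \cite{KuVavN}. The antipode is $S=R\circ\tau_{-i/2}$, where $R$ is an involutive ${}^*$-anti-automorphism commuting with $(\tau_t)$, and $S^2=\tau_{-i}$. If $(\sigma_t)$ is the modular group of $\varphi$, then
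\begin{equation}\label{sigmatau}
\Delta\circ\sigma_t=(\tau_t\otimes\sigma_t)\circ\Delta,\qquad
\Delta\circ\tau_t=(\tau_t\otimes\tau_t)\circ\Delta .
\end{equation}
The elements $(\id\otimes\omega)(\Delta a)$ span a $\sigma$-weakly dense subspace of $M$, so the first relation determines $(\tau_t)$; compare \cite[\S5.1]{KVD}. We have a {\em Kac algebra\/} when $(\tau_t)$ is trivial and $\varphi$, $\psi$ have the same modular group.

\subsection{Discrete quantum groupoids}

Let $Y$ be a non-empty countable set. Denote by $\cH_Y$ the category of bigraded Hilbert spaces $H=\bigoplus_{y,z\in Y}H_{y,z}$ in which every row and every column is finite-dimensional. Its morphisms are the bounded operators preserving the grading, and its tensor product is
$$
(H\otimes_YK)_{y,z}=\bigoplus_{y'\in Y}H_{y,y'}\otimes K_{y',z}.
$$
Thus $H\otimes_YK\subseteq H\otimes K$. The unit is $\ell^2(Y)$, with $\delta_y$ in degree $(y,y)$. We write $p_{y,z}$ for the projection onto $H_{y,z}$, and $H_{\bullet,z}=\bigoplus_yH_{y,z}$. Inner products are linear in the first variable.

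For rigid $C^*$-tensor categories we follow \cite[Chapter~2]{NT}. They are assumed to have a simple unit and a countable set $\Irr\cD$ of representatives of the simple objects. We write $xx'$ for the tensor product and $d(x)$ for the intrinsic dimension. As usual, associativity constraints and the structure maps of tensor functors are suppressed.

By a {\em discrete quantum groupoid\/} with base $Y$, we mean a rigid $C^*$-tensor category $\cD$ together with a unitary tensor functor $F:\cD\to\cH_Y$. Its von Neumann algebra $N=N(\cD,F)$ consists of the bounded families $a=(a_x)$, with $a_x\in\cB(F(x))$, that commute with $F(T)$ for all morphisms $T$. The $a_x$ need not preserve the grading. We have
$$
N\cong\prod_{s\in\Irr\cD}\cB\bigl(F(s)\bigr).
$$
Elements of $N\otimes N$ are bounded families on the spaces $F(x)\otimes F(x')$, natural in both variables. The comultiplication is given by $\Delta_N(a)_{x,x'}=a_{xx'}$, extended by zero from $F(xx')$ to $F(x)\otimes F(x')$. Its canonical idempotent $E=\Delta_N(1)$ is the projection onto $F(x)\otimes_YF(x')$. This is the dual of the partial compact quantum group associated with $(\cD,F)$ in \cite{DCT}. We will only use the description just given.

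Let $R_x:1\to\bar xx$ and $\bar R_x:1\to x\bar x$ be a standard solution of the conjugate equations. Write
$$
F(R_x)\delta_z=\sum_yr_{z,y},\qquad F(\bar R_x)\delta_y=\sum_z\bar r_{y,z},
$$
with $r_{z,y}\in F(\bar x)_{z,y}\otimes F(x)_{y,z}$ and $\bar r_{y,z}\in F(x)_{y,z}\otimes F(\bar x)_{z,y}$. Each pair $(r_{z,y},\bar r_{y,z})$ solves the conjugate equations for the finite-dimensional space $F(x)_{y,z}$. So $j\xi:=(\xi^*\otimes1)\bar r_{y,z}$ defines a conjugate linear bijection of $F(x)_{y,z}$ onto $F(\bar x)_{z,y}$, and
\begin{equation}\label{j}
r_{z,y}^*(j\xi\otimes\eta)=\langle\eta,\xi\rangle,\qquad\xi,\eta\in F(x)_{y,z}.
\end{equation}
Define the positive, grading-preserving operator $\rho_x$ by $\langle\rho_x\xi,\eta\rangle=\langle j\eta,j\xi\rangle$.

\begin{lem}\label{rho}
We have:
\begin{enumerate}
\item $\sum_z\Tr(\rho_xp_{y,z})=d(x)$ for each $y$, and $\sum_y\Tr(\rho_x^{-1}p_{y,z})=d(x)$ for each $z$. In particular, $d(x)^{-1}\le\rho_x\le d(x)$.
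\item $\rho_x$ does not depend on the standard solution and is natural in $x$. Also, $\rho_{xx'}$ is the restriction of $\rho_x\otimes\rho_{x'}$.
\item Reversing the tensor product of $\cD$ and transposing the grading replaces $\rho_x$ by $\rho_x^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For an operator $T$ on $F(x)_{y,z}$, the conjugate equations give
$$
\bar r_{y,z}^*(T\otimes1)\bar r_{y,z}=\Tr(\rho_xT),\qquad r_{z,y}^*(1\otimes T)r_{z,y}=\Tr(\rho_x^{-1}T).
$$
This proves (3), and also (1), since $R_x^*R_x=\bar R_x^*\bar R_x=d(x)$. For (2), use that standard solutions are unique up to a unitary acting on $\bar x$, and that their direct sums and tensor products are standard \cite[\S2.2]{NT}.
\end{proof}

\subsection{Left invariance on the groupoid}

For $y,z\in Y$, define a normal weight on $N$ by
$$
\varphi_{y,z}(a)=\sum_{s\in\Irr\cD}d(s)\Tr(\rho_s\,p_{y,z}\,a_s\,p_{y,z}),\qquad a\in N^+.
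$$
The next formula expresses the left invariance of these weights. It is a form of the usual orthogonality relations, and we include the proof.

\begin{prop}\label{invariance}
Let $x$ be an object, let $z,z'\in Y$, and let $\xi=\sum_y\xi_y\in F(x)_{\bullet,z}$. For $u\in\Irr\cD$, let $(f^u_k)_k$ be an orthonormal basis of $F(u)_{z,z'}$. Then, for $a\in N^+$,
$$
\sum_{u\in\Irr\cD}d(u)\sum_k\bigl\langle a_{xu}(\xi\otimes\rho_u^{1/2}f^u_k),\,\xi\otimes\rho_u^{1/2}f^u_k\bigr\rangle
=\sum_y\|\xi_y\|^2\,\varphi_{y,z'}(a).
$$
\end{prop}

\begin{proof}
Fix $s\in\Irr\cD$. For each $u$, choose a basis $(v_\alpha)$ of $\Mor(s,xu)$ consisting of isometries with orthogonal ranges, and put
$$
\hat v_\alpha=(R_x^*\otimes1_u)(1_{\bar x}\otimes v_\alpha)\in\Mor(\bar xs,u).
$$
By Frobenius reciprocity, these form a basis of $\Mor(\bar xs,u)$. Taking categorical traces gives $\hat v_\alpha\hat v_\beta^*=\delta_{\alpha\beta}\,d(s)d(u)^{-1}1_u$. Therefore
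\begin{equation}\label{complete}
\sum_{u,\alpha}d(u)\,\hat v_\alpha^*\hat v_\alpha=d(s)\,1_{\bar xs},
\end{equation}
where the sum is finite.

For $\eta\in F(x)_{\bullet,z}$, define $V^\eta_\alpha:F(u)_{z,z'}\to F(s)$ by $V^\eta_\alpha f=F(v_\alpha)^*(\eta\otimes f)$. If $\eta\in F(x)_{y,z}$, its range lies in $F(s)_{y,z'}$, and Equation~\eqref{j} gives
$$
(V^\eta_\alpha)^*\zeta=F(\hat v_\alpha)(j\eta\otimes\zeta),\qquad\zeta\in F(s)_{y,z'}.
$$
Hence, for $\eta\in F(x)_{y,z}$ and $\eta'\in F(x)_{y',z}$, Equation~\eqref{complete} yields
$$
\sum_{u,\alpha}d(u)\,V^\eta_\alpha(V^{\eta'}_\alpha)^*=\delta_{y,y'}\,d(s)\,\langle\rho_x\eta,\eta'\rangle\,p_{y,z'}.
$$
By Lemma~\ref{rho}\,(2), we have $V_\alpha^\eta\rho_u=\rho_sV_\alpha^{\rho_x^{-1}\eta}$. It follows that
\begin{equation}\label{VrhoV}
\sum_{u,\alpha}d(u)\,V^\xi_\alpha\rho_u(V^\xi_\alpha)^*=d(s)\sum_y\|\xi_y\|^2\,\rho_s\,p_{y,z'}.
\end{equation}

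Now $a_{xu}=\sum_{s,\alpha}F(v_\alpha)a_sF(v_\alpha)^*$. So the left side of the formula to be proved is
$$
\sum_s\sum_{u,\alpha}d(u)\Tr\bigl(a_sV^\xi_\alpha\rho_u(V^\xi_\alpha)^*\bigr),
$$
the rearrangement being allowed because all terms are non-negative. Apply Equation~\eqref{VrhoV} for each $s$.
\end{proof}

\section{Removing the base}\label{sec2}

\subsection{The algebra $M$ and its comultiplication}

Suppose now that the base is a countable group $\Gamma$, with identity $e$. For $g\in\Gamma$, let $L_g\in\cH_\Gamma$ have an orthonormal basis $(\epsilon_{y,yg})_{y\in\Gamma}$, with $\epsilon_{y,yg}$ in degree $(y,yg)$. Identifying $\epsilon_{y,yg}\otimes\epsilon_{yg,ygh}$ with $\epsilon_{y,ygh}$, we get a unitary tensor functor $L:\Vc_\Gamma\to\cH_\Gamma$. Here $\Vc_\Gamma$ is the category of finite-dimensional $\Gamma$-graded Hilbert spaces.

\begin{defn}
A {\em framing\/} of a discrete quantum groupoid $(\cD,F)$ with base $\Gamma$ is a unitary tensor functor $\Vc_\Gamma\to\cD$, together with a unitary monoidal identification of its composition with $F$ and the functor $L$.
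\end{defn}

Fix a framing, and regard each $g\in\Gamma$ as an invertible object of $\cD$, with $F(g)=L_g$. By Lemma~\ref{rho}\,(1), we have $\rho_g=1$. For $g,h\in\Gamma$, define a unitary $U_x^{g,h}:F(x)\to F(gxh)$ by
$$
U_x^{g,h}\xi=\epsilon_{yg^{-1},y}\otimes\xi\otimes\epsilon_{z,zh},\qquad\xi\in F(x)_{y,z}.
$$
It is natural in $x$, it sends degree $(y,z)$ to degree $(yg^{-1},zh)$, and it intertwines $\rho_x$ with $\rho_{gxh}$. Also $U^{g',h'}_{gxh}U_x^{g,h}=U_x^{g'g,hh'}$. So the maps
$$
\beta_{g,h}(a)_x=(U_x^{g,h})^*\,a_{gxh}\,U_x^{g,h}
$$
form a group of automorphisms of $N$. Let
$$
M=\{a\in N:\beta_{g,h}(a)=a\text{ for all }g,h\in\Gamma\}.
$$

Next, define $\Theta_{x,x'}:F(x)\otimes F(x')\to\bigoplus_{g\in\Gamma}F(xgx')$ by
$$
\Theta_{x,x'}(\xi\otimes\xi')=\xi\otimes\epsilon_{z,z'}\otimes\xi',\qquad\xi\in F(x)_{y,z},\ \xi'\in F(x')_{z',y'}.
$$
This vector lies in the summand $g=z^{-1}z'$. Since exactly one $g$ leads from $z$ to $z'$, the map $\Theta_{x,x'}$ is unitary. It is natural in both variables. For $a\in M$, put
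\begin{equation}\label{Delta}
(\Delta a)_{x,x'}=\Theta_{x,x'}^*\Bigl(\bigoplus_{g\in\Gamma}a_{xgx'}\Bigr)\Theta_{x,x'}.
\end{equation}

\begin{prop}\label{comult}
$\Delta$ is a normal, unital, coassociative ${}^*$-homomorphism from $M$ to $M\otimes M$. Moreover, $\rho^{it}=(\rho_x^{it})$ belongs to $M$, and $\Delta(\rho^{it})=\rho^{it}\otimes\rho^{it}$.
\end{prop}

\begin{proof}
By naturality, $\Delta$ is a normal unital ${}^*$-homomorphism into $N\otimes N$. The unitary
$$
\Theta_{g_1xh_1,\,g_2x'h_2}\,\bigl(U_x^{g_1,h_1}\otimes U_{x'}^{g_2,h_2}\bigr)\,\Theta_{x,x'}^*
$$
sends the summand indexed by $g$ to the one indexed by $h_1^{-1}gg_2^{-1}$, which is $F(g_1xgx'h_2)$. On this summand it equals $U_{xgx'}^{g_1,h_2}$. Since $a\in M$, it follows that $\Delta a$ is fixed by all $\beta_{g_1,h_1}\otimes\beta_{g_2,h_2}$. So $\Delta a\in M\otimes M$.

Applying $\Theta$ twice, in either order, gives the same identification of $F(x)\otimes F(x')\otimes F(x'')$ with $\bigoplus_{g,h}F(xgx'hx'')$. Under it, both $(\Delta\otimes\id)(\Delta a)$ and $(\id\otimes\Delta)(\Delta a)$ become $\bigoplus_{g,h}a_{xgx'hx''}$. The last statement follows from Lemma~\ref{rho}\,(2) and $\rho_g=1$.
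\end{proof}

\subsection{The Haar weights}

For $a\in M^+$, define
$$
\tr(a)=\sum_{s\in\Irr\cD}d(s)\Tr(p_{e,e}\,a_s\,p_{e,e}).
$$

\begin{lem}\label{trace}
$\tr$ is an n.s.f.\ trace on $M$.
\end{lem}

\begin{proof}
Normality is clear. The map $s\mapsto ysz^{-1}$ permutes the classes of simple objects and preserves $d$. The unitary $U_s^{y,z^{-1}}$ sends degree $(y,z)$ to $(e,e)$, and degree $(e,e)$ to $(y^{-1},z^{-1})$. So for $a\in M$, using Hilbert--Schmidt norms, we have
\begin{align*}
\tr(a^*a)&=\sum_{y,z}\sum_sd(s)\,\|p_{y,z}\,a_s\,p_{e,e}\|_2^2\\
&=\sum_{y,z}\sum_sd(s)\,\|p_{e,e}\,a_s\,p_{y^{-1},z^{-1}}\|_2^2=\tr(aa^*).
\end{align*}
In the same way, if $a\ge0$ and $\tr(a)=0$, then all $p_{y,z}a_sp_{y,z}$ vanish, so $a=0$.

For $s\in\Irr\cD$, let $b_s\in N$ be the projection onto $F(s)_{e,e}$, taken to be zero on the other simple objects. Its translates $\beta_{g,h}(b_s)$ lie in distinct degrees, so $q_s=\sum_{g,h}\beta_{g,h}(b_s)$ is a projection in $M$. We have $\sum_sq_s=1$ and $\tr(q_s)=d(s)\dim F(s)_{e,e}<\infty$. So $\tr$ is semi-finite.
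\end{proof}

By Proposition~\ref{comult}, the $\rho_s$ define a non-singular positive operator $\rho$ affiliated with $M$. We thus get two n.s.f.\ weights
$$
\varphi=\tr(\rho\,\cdot\,),\qquad\psi=\tr(\rho^{-1}\,\cdot\,).
$$
Here $\varphi$ is the restriction of $\varphi_{e,e}$ to $M$. Applying $U_s^{y,z^{-1}}$ once more, we see that
\begin{equation}\label{constant}
\varphi_{y,z}(a)=\varphi(a),\qquad a\in M^+,\ y,z\in\Gamma.
\end{equation}

\begin{theorem}\label{lcqg}
For every framed discrete quantum groupoid, $(M,\Delta)$ is a locally compact quantum group, with left Haar weight $\varphi$ and right Haar weight $\psi$. The predual of $M$ is separable.
\end{theorem}

\begin{proof}
Every element of $M_*^+$ is a sum of vector functionals $\omega_\xi$, with $\xi\in F(x)$ for various simple objects $x$. Since $\varphi$ is normal, it is enough to check left invariance for such a functional.

Write $\xi=\sum_z\xi_z$ with $\xi_z\in F(x)_{\bullet,z}$, and let $(f_k^u)_k$ be an orthonormal basis of $F(u)_{e,e}$. For $a\in M^+$,
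$$
\varphi\bigl((\omega_\xi\otimes\id)(\Delta a)\bigr)=\sum_ud(u)\sum_k\bigl\langle(\Delta a)_{x,u}(\xi\otimes\rho_u^{1/2}f_k^u),\,\xi\otimes\rho_u^{1/2}f_k^u\bigr\rangle .
$$
For $f\in F(u)_{e,e}$, the unitary $\Theta_{x,u}$ sends $\xi_z\otimes f$ to $\xi_z\otimes U_u^{z^{-1},e}f$, in the summand $F(xz^{-1}u)$. Different values of $z$ give different summands, so there are no cross terms.

Fix $z$. As $u$ runs through the simple objects, so does $z^{-1}u$. The vectors $U_u^{z^{-1},e}f_k^u$ form an orthonormal basis of $F(z^{-1}u)_{z,e}$. By Proposition~\ref{invariance} with $z'=e$, and Equation~\eqref{constant}, the contribution of $z$ is therefore
$$
\sum_y\|p_{y,z}\xi\|^2\,\varphi_{y,e}(a)=\|\xi_z\|^2\,\varphi(a).
$$
Summing over $z$ gives $\|\xi\|^2\varphi(a)$, as required.

For right invariance, reverse the tensor product of $\cD$, transpose the grading, and use $g\mapsto g^{-1}$ as the framing. This leaves $M$ unchanged and flips $\Delta$. By Lemma~\ref{rho}\,(3), it turns $\varphi$ into $\psi$. Finally, $M$ acts faithfully on the separable space $\bigoplus_sF(s)$.
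\end{proof}

\subsection{Adjoining a framing}

We recall the free product of a countable family $(\cC_i)$ of rigid $C^*$-tensor categories \cite{Ya}, \cite[\S2.2]{GJR}, \cite{Va}. It is a rigid $C^*$-tensor category $\cD$ containing each $\cC_i$ as a full tensor subcategory. A {\em reduced word\/} is a product $s_1\cdots s_n$, with $n\ge0$, of non-trivial simple objects of the $\cC_i$ in which neighbors come from different factors. The reduced words form a complete set of pairwise non-isomorphic simple objects of $\cD$.

The following universal property is standard. Since the unit of $\cH_Y$ is not simple, we give a proof.

\begin{lem}\label{free}
Any family of unitary tensor functors $F_i:\cC_i\to\cH_Y$ extends to a unitary tensor functor $F:\cD\to\cH_Y$.
\end{lem}

\begin{proof}
For a string $x=x_1\cdots x_n$ of objects $x_k\in\cC_{i_k}$, put
$$
F(x)=F_{i_1}(x_1)\otimes_Y\cdots\otimes_YF_{i_n}(x_n).
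$$
By semisimplicity, there is a ${}^*$-functor $\Phi:\cD\to\cH_Y$ with $\Phi(w)=F(w)$ on reduced words.

Fix $i$. Every object of $\cD$ is a finite direct sum of objects $xw$, where $x\in\cC_i$ and $w$ is a reduced word not beginning in $\cC_i$. The space $\Mor(xw,x'w')$ is $\Mor(x,x')\otimes1_w$ if $w=w'$, and zero otherwise. Also $\Phi(xw)\cong F_i(x)\otimes_Y\Phi(w)$, naturally in $x$. Hence the tensor structure of $F_i$ gives unitaries
$$
J_{x,m}:F_i(x)\otimes_Y\Phi(m)\to\Phi(xm),\qquad x\in\cC_i,\ m\in\cD,
$$
which are natural in both variables and compatible with the tensor product and unit of $\cC_i$.

For a string $x$, composing these unitaries from right to left gives a unitary $J_x:F(x)\to\Phi(x)$. For a morphism $T:x\to x'$ between strings, put $F(T)=J_{x'}^*\Phi(T)J_x$. This defines a ${}^*$-functor on strings.

Call $T$ elementary if $T=1\otimes f\otimes1$, where $f$ is a morphism between two (possibly empty) strings from a single $\cC_i$. For such $T$, the properties of $J$ give $F(T)=1\otimes F_i(f)\otimes1$. Every string is decomposed into reduced words by composites of elementary morphisms, so such composites span all morphisms between strings. It follows that $F(T\otimes T')=F(T)\otimes F(T')$ in general. Now extend $F$ to direct sums and subobjects.
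\end{proof}

\begin{theorem}\label{embedding}
Let $(\cC,F_0)$ be any discrete quantum groupoid, and make its base into a group $\Gamma$ in any way. Let $(M,\Delta)$ be the quantum group associated with $\cD=\cC*\Vc_\Gamma$, where $F$ extends $F_0$ and $L$. Then:
\begin{enumerate}
\item $M\cong\mathcal L(\Gamma)\oplus\prod_w\cB(F(w))$. Here $\mathcal L(\Gamma)$ is the group von Neumann algebra, and $w$ runs through the reduced words that begin and end with a letter from $\cC$.
\item The projection of $M$ onto $\mathcal L(\Gamma)$ intertwines $\Delta$ with the usual comultiplication. So the dual of $\Gamma$ is a compact open quantum subgroup.
\item The restriction map $\pi:M\to N(\cC,F_0)$ has range $\mathcal L(\Gamma)\oplus\prod_{s\ne1}\cB(F_0(s))$, and
$$
\Delta_N\bigl(\pi(a)\bigr)=E\,(\pi\otimes\pi)(\Delta a)=(\pi\otimes\pi)(\Delta a)\,E,\qquad a\in M.
$$
\end{enumerate}
\end{theorem}

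\begin{proof}
(1). Consider the maps $s\mapsto gsh$ on reduced words. One orbit is $\Gamma$. The other orbits are free, and each contains exactly one of the words $w$. On the orbit of $w$, an element of $M$ is determined by $a_w$, which is arbitrary. On the orbit $\Gamma$, it is determined by $a_1\in\cB(\ell^2(\Gamma))$. The only condition on $a_1$ is that it commutes with the right translations $U_1^{g,g^{-1}}$, that is, $a_1\in\mathcal L(\Gamma)$.

(2). If $a_1$ is the left translation by $h$, then $a_g\epsilon_{y,yg}=\epsilon_{hy,hyg}$. So $(\Delta a)_{1,1}=a_1\otimes a_1$ by Equation~\eqref{Delta}.

(3). The range is given by (1). Under $\Theta_{x,x'}$, the idempotent $E$ is the projection onto the summand $g=e$. So the formula follows from Equation~\eqref{Delta}.
\end{proof}

\section{The antipode}\label{sec3}

In this section, $(M,\Delta)$ is the quantum group of an arbitrary framed discrete quantum groupoid.

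\subsection{The scaling group and the norm of $S$}

Each $F(s)$ has an orthonormal basis of homogeneous eigenvectors of $\rho_s$. Put
$$
\Sigma=\{r/r':r,r'\text{ are eigenvalues of the same }\rho_s,\ s\in\Irr\cD\},\qquad\kappa=\sup\Sigma .
$$

\begin{theorem}\label{antipode}
We have:
\begin{enumerate}
\item $\tau_t(a)=\sigma_t(a)=\rho^{it}a\rho^{-it}$, for $a\in M$.
\item The set of eigenvalues of $S^2$ is $\Sigma$.
\item $S$ is bounded if and only if $\kappa<\infty$. In that case $S$ is defined on all of $M$, and $\|S\|=\sqrt\kappa$. Moreover, $\tau_t=\operatorname{Ad}k^{it}$ for some $k\in M$ with $\kappa^{-1}\le k\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Since $\varphi=\tr(\rho\,\cdot\,)$, we have $\sigma_t=\operatorname{Ad}\rho^{it}$. By Proposition~\ref{comult}, it follows that $\Delta\circ\sigma_t=(\sigma_t\otimes\sigma_t)\circ\Delta$. Comparing with Equation~\eqref{sigmatau}, we get $\tau_t=\sigma_t$.

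(2). Suppose $S^2(a)=\mu a$ with $a\ne0$. Then $\rho_sa_s\rho_s^{-1}=\mu a_s\ne0$ for some $s$. Taking a non-zero matrix entry of $a_s$ in a basis of eigenvectors, we see that $\mu\in\Sigma$.

Conversely, let $\xi,\xi'\in F(s)$ be homogeneous unit eigenvectors of $\rho_s$, with eigenvalues $r,r'$. Let $b\in N$ be the rank one operator sending $\xi'$ to $\xi$. The initial spaces of its translates $\beta_{g,h}(b)$ lie in distinct degrees, and so do the final spaces. Hence $v=\sum_{g,h}\beta_{g,h}(b)$ is a non-zero partial isometry in $M$. It satisfies $\tau_t(v)=(r/r')^{it}v$. So $S^2(v)=(r/r')v$.

(3). For $v$ as above, $\|S(v)\|=(r/r')^{1/2}$. So if $S$ is bounded, then $\kappa\le\|S\|^2$.

Suppose $\kappa<\infty$, and put $k_s=\rho_s/\|\rho_s\|$. Since $\|\rho_{gsh}\|=\|\rho_s\|$, this defines an element $k\in M$, and $\kappa^{-1}\le k\le1$. By (1), $\tau_t=\operatorname{Ad}k^{it}$. Therefore $S(a)=R(k^{1/2}ak^{-1/2})$ for all $a\in M$, and $\|S\|\le\sqrt\kappa$.
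\end{proof}

\subsection{Quasi-characters}

For a discrete quantum group, a bounded antipode is involutive because the ratios in $\Sigma$ grow under tensor powers. The next result shows exactly how this argument can fail.

Call $\chi:\Irr\cD\to\mathbb R$ a {\em quasi-character\/} if $|\chi(s)-\chi(x)-\chi(x')|$ is bounded, where $x,x',s$ range over the simple objects with $s$ contained in $xx'$. Call it a {\em character\/} if this quantity always vanishes. For $\cD=\Vc_Q$, these are the quasimorphisms and the homomorphisms of the group $Q$.

\begin{theorem}\label{quasi}
Suppose that $S$ is bounded. Then $q(s)=\log\|\rho_s\|$ is a quasi-character, and the following are equivalent:
\begin{enumerate}
\item $S^2=\id$;
\item $(M,\Delta)$ is a Kac algebra;
\item $q$ is at bounded distance from a character.
\end{enumerate}
\end{theorem}

\begin{proof}
If $s$ is contained in $xx'$, then $\rho_s$ is a restriction of $\rho_x\otimes\rho_{x'}$. Hence
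$$
q(x)+q(x')-2\log\kappa\le q(s)\le q(x)+q(x').
$$
Clearly (2) implies (1). If (1) holds, then $\kappa=1$, so $q$ itself is a character.

Assume (3), and let $\chi$ be a character with $q-\chi$ bounded. Since $q$ vanishes on $\Gamma$, the restriction of $\chi$ to $\Gamma$ is a bounded homomorphism, hence zero. So $c_s=e^{-\chi(s)}\rho_s$ defines a positive element $c\in M$, which is invertible because $\kappa<\infty$. By Equation~\eqref{Delta}, we have $\Delta c=c\otimes c$. Therefore $\|c\|^2\le\|c\|$, and similarly for $c^{-1}$. This forces $c=1$. Every $\rho_s$ is then a scalar, so $(\tau_t)$ is trivial and $\varphi$, $\psi$ are traces. This gives (2).
\end{proof}

\begin{cor}
If $\Gamma$ is finite and $S$ is bounded, then $(M,\Delta)$ is a Kac algebra.
\end{cor}

\begin{proof}
By Lemma~\ref{rho}\,(1), $\Tr(\rho_s)=\Tr(\rho_s^{-1})$. So $\|\rho_s\|\ge1$ and $\|\rho_s^{-1}\|\ge1$. Hence $0\le q\le\log\kappa$.
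\end{proof}

\section{A bounded antipode that is not involutive}\label{sec4}

By the previous section, we need an infinite base and a non-trivial quasi-character. We obtain them from a group acting on the circle.

\subsection{Counting turns}

Let $\Omega=\Z+\Z\sqrt2\subset\mathbb R$. It does not contain $\frac12$, so it is the disjoint union of
$$
\Omega_-=\Omega\cap(-\infty,\tfrac12)\qquad\text{and}\qquad\Omega_+=\Omega\cap(\tfrac12,\infty).
$$
Both sets are countable dense linear orders without endpoints. By Cantor's theorem, there is an increasing bijection $\Omega_-\to\Omega_+$. Extend it to an involution $\vartheta$ of $\Omega$. On the circle $\mathbb R\cup\{\infty\}$, this is a half turn.

\begin{lem}\label{turns}
Let $f_1,\dots,f_l$ be a sequence of maps, each of which is either $\vartheta$ or a translation of $\Omega$. For $y\in\Omega$, let $c(y)$ be the number of indices $i$ such that $f_i=\vartheta$ and $f_{i-1}\cdots f_1(y)\in\Omega_+$. Then $|c(y)-c(y')|\le1$ for all $y,y'\in\Omega$.
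\end{lem}

\begin{proof}
Order $\Z\times\Omega$ lexicographically. Lift a translation $f$ to $\tilde f(n,y)=(n,f(y))$, and lift $\vartheta$ to
$$
\tilde\vartheta(n,y)=\begin{cases}(n,\vartheta y)&\text{if }y\in\Omega_-,\\(n+1,\vartheta y)&\text{if }y\in\Omega_+.\end{cases}
$$
The map $\tilde\vartheta$ sends each of the consecutive intervals $\{n\}\times\Omega_\pm$ increasingly onto the next one. So all the lifts are increasing. The composite $\tilde f_l\cdots\tilde f_1$ sends $(n,y)$ to a point with first coordinate $n+c(y)$. If $y<y'$, apply it to $(0,y)<(0,y')<(1,y)$. We get $c(y)\le c(y')\le c(y)+1$.
\end{proof}

\subsection{The quantum groupoid}

For $d>2$, let $\operatorname{TL}_d$ be the Temperley--Lieb category $\operatorname{Rep}SU_q(2)$, where $-1<q<0$ and $|q|+|q|^{-1}=d$. It is generated by a simple self-conjugate object $X$ of dimension $d$, and a morphism $R_X=\bar R_X:1\to XX$.

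We use the following result of De~Commer and Yamashita \cite{DCY}. Consider a graph of bounded degree with vertex set $Y$, without loops or multiple edges. Suppose its oriented edges carry weights $w(y,z)>0$ such that
\begin{equation}\label{fair}
w(y,z)\,w(z,y)=1,\qquad\sum_{z\sim y}w(y,z)=d .
\end{equation}
Then there is a unitary tensor functor $F:\operatorname{TL}_d\to\cH_Y$ such that $F(X)$ has an orthonormal basis $(\xi_{y,z})_{y\sim z}$, with $\xi_{y,z}$ in degree $(y,z)$, and
$$
F(R_X)\delta_y=\sum_{z\sim y}w(y,z)^{1/2}\,\xi_{y,z}\otimes\xi_{z,y}.
$$
(For a disconnected graph, take the direct sum over the components.) By the definition of $\rho$, we then have $\rho_X\xi_{y,z}=w(y,z)\xi_{y,z}$.

Given a rational number $\lambda>1$, write $\lambda=d_-/d_+$ with integers $d_\pm\ge2$, and put $d=\sqrt{d_-d_+}$. Define a graph $\Pi_\lambda$ on $\Omega\times\Z$ by joining
$$
(y,m)\sim(\vartheta y,m')\qquad\text{whenever }y\in\Omega_-\text{ and }\lfloor m/d_+\rfloor=\lfloor m'/d_-\rfloor .
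$$
It is a disjoint union of finite complete bipartite graphs, and the vertices in $\Omega_\pm\times\Z$ have degree $d_\pm$. Give the weight $\lambda^{\pm1/2}$ to every edge starting in $\Omega_\pm\times\Z$. Since $d_-\lambda^{-1/2}=d_+\lambda^{1/2}=d$, Equation~\eqref{fair} holds.

The point of this graph is that every edge moves the $\Omega$-coordinate by $\vartheta$, and that its weight depends only on the side from which it starts.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(\lambda_n)$ be a non-empty, finite or infinite sequence of rational numbers greater than $1$, with $\kappa=\prod_n\lambda_n<\infty$. There is a locally compact quantum group $(M,\Delta)$, with separable predual, such that:
\begin{enumerate}
\item the antipode is bounded, and $\|S\|=\sqrt\kappa$;
\item the eigenvalues of $S^2$ are exactly the finite products $\prod_n\lambda_n^{\varepsilon_n}$, with $\varepsilon_n\in\{-1,0,1\}$.
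\end{enumerate}
In particular, $S^2\ne\id$, and $(M,\Delta)$ is not a Kac algebra.
\end{theorem}

\begin{proof}
Let $\Gamma=\bigoplus_n(\Omega\times\Z)$, written additively. For each $n$, consider the weighted graph on $\Gamma$ whose edges move the $n$-th coordinate along an edge of $\Pi_{\lambda_n}$, with the same weight, and fix the other coordinates. It satisfies Equation~\eqref{fair}. So it gives a unitary tensor functor from a Temperley--Lieb category $\cC_n$, with generator $X_n$, to $\cH_\Gamma$.

Let $\cD$ be the free product of $\Vc_\Gamma$ and all the $\cC_n$. By Lemma~\ref{free}, we get a framed discrete quantum groupoid $(\cD,F)$. Let $(M,\Delta)$ be the quantum group given by Theorem~\ref{lcqg}. By Theorem~\ref{antipode}, it remains to show that $\Sigma$ is the set of products in (2).

Every simple object $s$ is contained in a product $x$ of letters $X_n$ and $g\in\Gamma$. The space $F(x)$ has an orthonormal basis indexed by the paths in $\Gamma$ that follow $x$. A letter $g$ is a translation by $g$, and a letter $X_n$ is a step along an edge of the $n$-th graph. By Lemma~\ref{rho}\,(2), each path is an eigenvector of $\rho_x$, and its eigenvalue is the product of the weights of its edges.

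Follow the $\Omega$-component of the $n$-th coordinate along such a path. A letter $g$ translates it, the letter $X_n$ applies $\vartheta$ to it, and the other letters fix it. So it is moved by a sequence of maps as in Lemma~\ref{turns}, and this sequence depends only on $x$. Let $c_n$ be the corresponding counting function, and let $l_n$ be the number of letters $X_n$ in $x$. If these components start at the points $y_n$, then the eigenvalue of the path is
\begin{equation}\label{eigenvalue}
\prod_n\lambda_n^{\,c_n(y_n)-l_n/2}.
\end{equation}
By Lemma~\ref{turns}, the quotient of two such numbers is a finite product $\prod_n\lambda_n^{\varepsilon_n}$ with $\varepsilon_n\in\{-1,0,1\}$. Since $\rho_s$ is a restriction of $\rho_x$, every element of $\Sigma$ has this form.

Conversely, $x=X_1X_2\cdots X_l$ is a reduced word, hence simple. By Equation~\eqref{eigenvalue}, all the numbers $\prod_{n\le l}\lambda_n^{\pm1/2}$, with independent signs, are eigenvalues of $\rho_x$. Their quotients give all the products in (2).
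\end{proof}

\begin{cor}
We have:
\begin{enumerate}
\item Every real number greater than $1$ is the norm of the antipode of a locally compact quantum group.
\item For every rational $\lambda>1$, there is a locally compact quantum group with
$$
M\cong L^\infty(\mathbb T^3)\oplus\prod_{n\in\mathbb N}\cB(\ell^2),
$$
in which $\mathbb T^3$ is a compact open subgroup, $S$ is bounded, and $S^2$ has the minimal polynomial $(z-\lambda^{-1})(z-1)(z-\lambda)$.
\item For the quantum groups of Theorem~\ref{main}, the involution $\omega\mapsto\bar\omega\circ S$ is defined and bounded on the whole convolution algebra $M_*$. The antipode of the dual quantum group is also bounded.
\end{enumerate}
\end{cor}

\begin{proof}
(1). Given $\kappa>1$, choose rational numbers $1=r_0<r_1<\cdots$ converging to $\kappa$, and take $\lambda_n=r_n/r_{n-1}$.

(2). Take a sequence with the single term $\lambda$. Then $\Gamma\cong\Z^3$, and $M$ is described by Theorem~\ref{embedding}. Each $\rho_s$ has at most two eigenvalues, and if it has two, their quotient is $\lambda$. So the polynomial annihilates $S^2=\operatorname{Ad}\rho$. It is minimal by Theorem~\ref{main}\,(2).

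(3). The map $S=R\circ\operatorname{Ad}k^{1/2}$ is normal and bounded, which gives the first statement. Since $\tau_t=\sigma_t$, the canonical operator $P$ that implements both scaling groups \cite{KuVavN} is the modular operator of $\varphi$. The operator $\rho k^{-1}$ is central, so $P=kJk^{-1}J$, where $J$ is the modular conjugation. Thus $P$ is bounded and invertible, and the dual scaling group has a bounded analytic generator.
\end{proof}

\begin{rem}
In the example (2), the quasi-character of Theorem~\ref{quasi} can be read off from Equation~\eqref{eigenvalue}. On a simple object contained in a word $x$, it equals $(\operatorname{rot}-l/2)\log\lambda$ up to a bounded error. Here $l$ is the number of letters $X$ in $x$, and $\operatorname{rot}$ is the rotation number of the lifted circle map in the proof of Lemma~\ref{turns}. So the weights of long words may be very large, while the weights belonging to any one word stay within a factor $\lambda$ of each other.
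\end{rem}

\section{Invariant means}\label{sec5}

Quasimorphisms on an amenable group are at bounded distance from homomorphisms. Theorem~\ref{quasi} therefore suggests that an invariant mean should rule out examples like the ones above. We prove such a result for an arbitrary locally compact quantum group $(M,\Delta)$.

Let $(\hat M,\hat\Delta)$ be the dual and let $W\in M\otimes\hat M$ be the multiplicative unitary \cite{KuVavN}. The slices $(\id\otimes\omega)(W)$ are $\sigma$-weakly dense in $M$, and
$$
(\Delta\otimes\id)(W)=W_{13}W_{23},\qquad(\id\otimes\hat\Delta)(W)=W_{13}W_{12}.
$$
For a state $m$ on $M$, not necessarily normal, the slice map $m\otimes\id$ is defined by $\omega\bigl((m\otimes\id)(Z)\bigr)=m\bigl((\id\otimes\omega)(Z)\bigr)$, for normal $\omega$.

\begin{theorem}
Suppose that $M$ has a state $m$ such that, for all $a\in M$,
$$
(m\otimes\id)(\Delta a)=m(a)1\qquad\text{and}\qquad(m\otimes\id)\bigl(W^*(a\otimes1)W\bigr)=m(a)1 .
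$$
If the antipode is bounded, then $S^2=\id$.
\end{theorem}

\begin{proof}
We first note that $(\tau_t)$ is norm-continuous. There is a constant $C>0$ such that $\|\tau_{-i/2}(a)\|\ge Ce^{n/2}\|a\|$ whenever the Arveson spectrum of $a$ lies in $[n,n+2]$. Indeed, $a$ is recovered from $\tau_{-i/2}(a)$ by smearing with a function whose $L^1$-norm is a constant times $e^{-n/2}$. Since $S$ is bounded, the spectrum of $(\tau_t)$ is bounded above. It is symmetric, hence compact. So $\tau_t=\exp(t\partial)$ for a bounded derivation $\partial$, which is inner; see \cite[Chapter~8]{Pe}. By Equation~\eqref{sigmatau}, we have $\Delta\circ\partial=(\partial\otimes\id+\id\otimes\partial)\circ\Delta$.

Put $c=W^*(\partial\otimes\id)(W)\in M\otimes\hat M$. The Leibniz rule gives
\begin{align}
(\id\otimes\hat\Delta)(c)&=W_{12}^*c_{13}W_{12}+c_{12},\label{cocycle1}\\
(\Delta\otimes\id)(c)&=W_{23}^*c_{13}W_{23}+c_{23}.\label{cocycle2}
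\end{align}
Let $f=(m\otimes\id)(c)\in\hat M$. Apply $m$ to the first leg of Equation~\eqref{cocycle1}. By the second assumption on $m$, we get $\hat\Delta(f)=1\otimes f+f\otimes1$. Then $\hat\Delta(e^{zf})=e^{zf}\otimes e^{zf}$, so $\|e^{zf}\|\le1$ for all $z\in\mathbb C$. By Liouville's theorem, $f=0$.

Now apply $m$ to the first leg of Equation~\eqref{cocycle2}. By the first assumption on $m$, we get $1\otimes f=W^*(1\otimes f)W+c$. Hence $c=0$. So $\partial$ vanishes on the slices of $W$, and $(\tau_t)$ is trivial.
\end{proof}

\begin{rem}
Two questions are left open. We do not know whether $S^2$ can have the spectrum $\{\lambda^{-1},1,\lambda\}$ for an irrational $\lambda$, since in our construction $\lambda$ is a quotient of vertex degrees. Also, all our examples have a compact open subgroup, and we do not know whether there is a connected example.
\end{rem}

\bigskip

\begin{thebibliography}{99}

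\bibitem{BS} S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{BNS} G.~B\"ohm, F.~Nill, and K.~Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221} (1999), 385--438.

\bibitem{Ca} D.~Calegari, \emph{scl}, MSJ Memoirs, vol.~20, Math. Soc. Japan, 2009.

\bibitem{DCT} K.~De~Commer and T.~Timmermann, \emph{Partial compact quantum groups}, J. Algebra \textbf{438} (2015), 283--324.

\bibitem{DCY} K.~De~Commer and M.~Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$}, J. Reine Angew. Math. \textbf{708} (2015), 143--171.

\bibitem{GJR} S.~K. Ghosh, C.~Jones, and B.~M. Reddy, \emph{Annular representations of free product categories}, arXiv:1803.06817.

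\bibitem{Gh} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{Ha} T.~Hayashi, \emph{Compact quantum groups of face type}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996), 351--369.

\bibitem{KVD} B.-J. Kahng and A.~Van~Daele, \emph{A class of $C^*$-algebraic locally compact quantum groupoids Part II. Main theory}, arXiv:1711.00704.

\bibitem{Kr} J.~Krajczok, \emph{Scaling automorphisms of compact quantum groups}, arXiv:2608.07089.

\bibitem{KuVa} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{KuVavN} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Cours Sp\'ecialis\'es, vol.~20, Soc. Math. France, 2013.

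\bibitem{Pe} G.~K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem{Ro} L.~Rollier, \emph{Equivariant Tannaka--Krein reconstruction and quantum automorphism groups of discrete structures}, arXiv:2405.03364.

\bibitem{RV} L.~Rollier and S.~Vaes, \emph{Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups}, Int. Math. Res. Not. IMRN (2024).

\bibitem{VV} S.~Vaes and L.~Vainerman, \emph{Extensions of locally compact quantum groups and the bicrossed product construction}, Adv. Math. \textbf{175} (2003), 1--101.

\bibitem{Va} M.~Valvekens, \emph{Some remarks on free products of rigid $C^*$-2-categories}, arXiv:2008.12994.

\bibitem{Ya} S.~Yamagami, \emph{Free products of semisimple tensor categories}, arXiv:math/0106214.

\end{thebibliography}

\end{document}
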